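# Normalized solutions of scalar field equations under growth conditions alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+\mu u=g(u)$ in $\mathbb R^N$ with prescribed mass $\int u^2=m$, for a continuous, odd, Sobolev-subcritical nonlinearity $g=G'$ with $g(s)=o(s)$ at $0$. In the mass-supercritical case we obtain, for every $m>0$ and every $k\ge0$, a radial solution with exactly $k$ nodes. We use no Ambrosetti–Rabinowitz condition, monotonicity condition or power asymptotics. For $2\le N\le4$ and $G\geq 0$, we deduce that every mass carries infinitely many radial solutions with $\mu>0$ if and only if $G(s)/s^{2+4/N}$ is unbounded. For $N\ge5$ we assume in addition the usual Liouville property at zero frequency.

## 1. Introduction

Let $N\ge2$, $p=2+4/N$ and $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. Given $m>0$, we look for $(\mu,u)$ such that
$$-\Delta u+\mu u=g(u),\qquad u\in H^1(\mathbb R^N),\qquad \|u\|_2^2=m. \tag{$P_m$}$$
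Put $G(s)=\int_0^sg$ and $E(u)=\frac12\|\nabla u\|_2^2-\int G(u)$. Throughout we assume:

- **(g1)** $g$ is continuous and odd, and $g(s)=o(s)$ as $s\to0$.
- **(g2)** As $s\to\infty$, $g(s)=o(s^{2^*-1})$ if $N\ge3$, and $g(s)=o(e^{\alpha s^2})$ for every $\alpha>0$ if $N=2$.

### Known results

When $\mu$ is prescribed instead of $m$, the theory of Berestycki and Lions [3, 4] gives infinitely many solutions with no structural hypothesis on $g$. For $(P_m)$ there is a comparable theory in the mass-subcritical case. Following [7, 16], Hirata and Tanaka [10] found infinitely many radial solutions for every $m$, provided $g(s)/s^{p-1}$ tends to $\infty$ at $0$ and to $0$ at $\infty$.

In the mass-supercritical case $E$ is unbounded below on the constraint. The known results that cover all masses require one of the following.

1. *The Ambrosetti–Rabinowitz condition* $0<aG(s)\le sg(s)\le bG(s)$, with $p<a\le b<2^*$. Existence is due to Jeanjean [12] and multiplicity to Bartsch and de Valeriola [2]; see also [11].
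2. *Monotonicity of $(sg(s)-2G(s))/s^p$.* Under this condition Jeanjean and Lu [14] proved existence and multiplicity; see also Bieganowski and Mederski [5]. Jeanjean and Lu also assume $sg<2^*G$, when $N\ge5$ for a positive solution and when $N\ge3$ for multiplicity.
3. *Power-like behaviour at both $0$ and $\infty$.* This gives a positive solution, by Jeanjean, Zhang and Zhong [15] and by Cingolani, Gallo and Tanaka [8].

To my knowledge, even the existence of one solution for every mass was open under growth conditions alone.

### New results

A **$k$-node solution of mass $m$** is a radial solution of $(P_m)$ with $\mu>0$ whose profile has exactly $k$ zeros, all simple. A $0$-node solution is positive, up to sign. We use the following property.

- **(Z)** The equation $-\Delta u=g(u)$ has no nonzero radial solution in $H^1(\mathbb R^N)$ with finitely many sign changes.

By Lemma 5, (Z) is automatic if $N\le4$ and $G\ge0$ near $0$. For $N\geq 3$ it also follows from $sg<2^*G$. A similar Liouville hypothesis is made in [15].

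**Theorem 1.** *Assume (g1), (g2) and $G\ge0$. If $N\ge5$, assume also (Z). The following are equivalent.*

- *(a) $\sup_{s>0}G(s)/s^{p}=\infty$.*
- *(b) For every $m>0$, $(P_m)$ has a radial solution with $\mu>0$.*
- *(c) For every $m>0$ and all sufficiently large $k$, there is a $k$-node solution of mass $m$.*
- *(d) For all sufficiently small $m>0$ and every $k\ge0$, there is a $k$-node solution of mass $m$.*

The core of the paper is the supercritical case.

**Theorem 2.** *Assume (g1), (g2), (Z), and*
$$\inf_{s>0}\frac{G(s)}{s^2}>-\infty,\qquad \limsup_{s\to\infty}\frac{G(s)}{s^p}=\infty .$$
*For every $m>0$ there is $k_0$ such that a $k$-node solution $u_k$ of mass $m$ exists for each $k\ge k_0$. One can take $k_0=0$ if $m$ is small. If $\limsup_{s\to0^+}G(s)/s^p\le0$, one can take $k_0=0$ for every $m$.*

*The solutions can be chosen with $|E(u_k)|\to\infty$. If $G(s)/s^2$ is nondecreasing for large $s$, they can be chosen with $0<E(u_k)\to\infty$.*

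Together with Lemma 5, this gives the following.

**Corollary 3.** *Let $N\in\{2,3\}$. Assume (g1), (g2), $g(s)=o(s^{p-1})$ as $s\to0^+$, and $G(s)/s^p\to\infty$ as $s\to\infty$. Then for every $m>0$ and every $k\ge0$ there is a $k$-node solution of mass $m$. The same holds for $N=4$ if $G\ge0$ near $0$, and for all $N\ge4$ if $sg(s)<2^*G(s)$ for $s>0$.*

So the monotonicity hypothesis of [14] is needed neither for existence nor for multiplicity. For example, the corollary applies to $N=3$ and $G(s)=s^4(2+\sin|s|)$, where $g$ changes sign infinitely often.

The method also adds nodal information to the all-mass theorem of Hirata and Tanaka, under weaker hypotheses.

**Theorem 4.** *Assume (g1), (g2), $G\ge0$ near $0$, and $\limsup_{s\to0^+}G(s)/s^p=\infty$. For every $m>0$ there is $k_0$ such that a $k$-node solution of mass $m$ exists for each $k\ge k_0$. One can take $k_0=0$ if $m$ is small. If $\limsup_{s\to\infty}G(s)/s^p\le0$, one can take $k_0=0$ for every $m$.*

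### Method

Without structural hypotheses, bounded energy gives no evident bound on $\mu$. A wide plateau of very negative energy might coexist with a spike of very positive energy.

We therefore cap the multiplier in the Lagrangian of [10], and impose an obstacle $|u|\le\sigma$ outside a small ball. We apply the monotonicity trick of Struwe and Jeanjean [17, 13] to the *height of the obstacle*, so the mass stays fixed. This leads to a dichotomy. Either $g(s)/s$ has a dip, and a solution of negative energy exists, or contact with the obstacle would force too many nodes.

The nodes are controlled by a convex–concave iteration that does not increase the number of sign changes. It is a discrete substitute for the parabolic zero-number arguments of [9, 18]. As in [5], we allow competitors of mass less than $m$.

## 2. Preliminaries

We identify radial functions with their profiles, and write
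$$q(s)=\frac{2G(s)}{s^2},\qquad f(s)=g(s)-\mu s,\qquad F(s)=G(s)-\frac\mu2s^2 .$$

### Radial solutions

Let $u\ne0$ be a radial solution of $-\Delta u=f(u)$ in $H_0^1(B_L)$, where $0<L\le\infty$. It is bounded, of class $C^2$, and tends to $0$ as $r\to L$. The function $H=\frac12u'^2+F(u)$ satisfies
$$H'=-\frac{N-1}{r}\,u'^2 .$$
We use four facts.

**(R1)** *We have $u(0)\neq0$, and all zeros of $u$ are simple.* This follows from $|f(s)|\le C|s|$ near $0$.

**(R2)** *$H>0$.* Indeed, $H(L)>0$ if $L<\infty$. If $L=\infty$, then $H$ is monotone and integrable, so it tends to $0$, and $u$ is not eventually constant.

**(R3)** *If $u'(a)=0$, then $|u|\le|u(a)|$ on $[a,L)$.* Otherwise $|u|$ would exceed $|u(a)|$ and later return to that value, at some point $r$. Then $H(r)\ge F(u(a))=H(a)>H(r)$, which is absurd. In particular, $|u|$ cannot decrease and then increase within a nodal interval. This argument only uses the equation on $[a,L)$.

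**(R4)** Integrating $r^{N-1}H$ by parts gives the Pohozaev identity
$$\tfrac12\|\nabla u\|_2^2-\int F(u)=\tfrac1N\|\nabla u\|_2^2-|B_L|H(L).$$
The last term is absent if $L=\infty$.

**Lemma 5.** *Property (Z) holds in each of these cases:*

- *(i) $N\le3$ and $G(s)\ge-A|s|^p$ near $0$, for some $A\geq0$;*
- *(ii) $N=4$ and $G\ge0$ near $0$;*
- *(iii) $N\ge3$ and $sg(s)<2^*G(s)$ for $s>0$.*

*Proof.* Let $u$ violate (Z). For $N\geq3$, testing the equation with $u$ and using (R4) gives $\int(2^*G(u)-ug(u))=0$. This settles (iii).

In case (ii) put $A=0$. By (R3) we may assume that $u$ is positive and nonincreasing for large $r$. Since $u\in L^2$,
$$U(r):=\sup_{t\ge r}t^{N/2}u(t)\to0.$$
For large $r$ we have $u'^2\le2H+2Au^p$, and the right side is nonincreasing. Hence
$$H(r)=\int_r^\infty\frac{N-1}{t}u'^2\,dt\le (N-1)\frac{u(r)}r\big(2H(r)+2Au(r)^p\big)^{1/2}.$$
Thus $H\le C(u^2/r^2+u^p)=o(r^{-N-2})$. As $N\le4$, it follows that $r^{2N-2}H\to0$. Moreover,
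$$(r^{2N-2}H)'=(2N-2)r^{2N-3}G(u).$$
If $A=0$, this contradicts $H>0$.

If $N\le3$, integration over $(r,\infty)$ gives $H\le CU^pr^{-N-2}$. Hence $|u'|\le CU^{p/2}r^{-N/2-1}$. Integrating again gives $U\le CU^{p/2}$, which is impossible because $0<U\to0$. ∎

### Approximation

Call a nonlinearity *tame* if it has the form $s\,a(|s|)$, with $a$ Lipschitz on $[0,\infty)$ and eventually constant. An *approximating sequence* for $g$ is a sequence of tame functions $g_n(s)=s\,a_n(|s|)$ with
$$\Big|a_n(s)-\frac{g(\min(s,n))}{\min(s,n)}\Big|\le\frac1n\qquad(s>0).$$
Such sequences exist, and we may require the final value of each $a_n$ to avoid a given countable set. Let $G_n$ and $E_n$ be the corresponding primitives and energies.

Put $\bar a(s)=1+\sup_{0<t\le|s|}|g(t)/t|$. Then $|g_n(s)|\le\bar a(s)|s|$. By (g2), $s^2\bar a(s)=o(\Phi(s))$ at infinity. Here $\Phi(s)=|s|^{2^*}$ if $N\ge3$, and $\Phi(s)=e^{\alpha s^2}-1$ with arbitrary $\alpha>0$ if $N=2$.

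We use the Sobolev inequality or, for $N=2$, the inequality $\int(e^{u^2}-1)\le C\|u\|_2^2$ for $\|\nabla u\|_2\le1$ (see [1]). They show that $E_n\to E$ uniformly on bounded subsets of $H^1$. They also give, uniformly in $n$,
$$\int|G_n(u)|\le C_R(1+\|u\|_2^2)\qquad\text{if }\|\nabla u\|_2\le R. \tag{1}$$

We also use the standard Brezis–Kato and Moser estimate [6], in the following form.

**(B)** *Let $\mu\ge0$ and $|\tilde g(s)|\le\bar a(s)|s|$. If $u\in H^1_0(B_L)$, $L\le\infty$, solves $-\Delta u+\mu u=\tilde g(u)$, then $\|u\|_\infty$ is bounded in terms of $N$, $g$ and a bound for $\|u\|_{H^1}$.*

Indeed, $-\Delta|u|\le\bar a(u)|u|$. The potential $\bar a(u)$ is a uniformly bounded function plus one that is as small as we like in $L^{N/2}$ if $N\ge3$, or bounded in $L^2$ if $N=2$.

For radial $u\in H^1$, let $\nu(u)$ be the number of sign changes of $u$ on $(0,\infty)$. We set $\nu(0)=-1$.

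**Lemma 6.** *Let $L_n\to\infty$, and let $u_n\in H^1_0(B_{L_n})$ be radial solutions of $-\Delta u_n+\mu_nu_n=g_n(u_n)$ with $\nu(u_n)=k$. Suppose that:*

- *$(u_n)$ is bounded in $H^1$, and $(\mu_n)$ is nonnegative and bounded;*
- *$\|u_n\|_2^2\le m$, with equality if $\mu_n>0$;*
- *$E_n(u_n)\to b\ne0$.*

*Then there are $\mu\ge0$ and a nonzero radial solution $u\in H^1(\mathbb R^N)$ of $-\Delta u+\mu u=g(u)$ with $E(u)=b$, $\|u\|_2^2\le m$ and $\nu(u)\le k$. If $\mu>0$, it is a $k$-node solution of mass $m$.*

*Proof.* We use (B) and the radial bound $|u_n(r)|\le Cr^{(1-N)/2}$. Along a subsequence, $\mu_n\to\mu$, and $u_n\to u$ weakly in $H^1$, in $C^1_{\rm loc}$, and uniformly. The limit solves the equation, and $\nu(u)\le k$.

Since $g(s)=o(s)$ at $0$, we have $\int G_n(u_n)\to\int G(u)$ and $\int g_n(u_n)u_n\to\int g(u)u$. Testing the equations therefore gives
$$\|\nabla u_n\|_2^2+\mu_n\|u_n\|_2^2\to\|\nabla u\|_2^2+\mu\|u\|_2^2 .$$
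So $\nabla u_n\to\nabla u$ in $L^2$. Hence $E(u)=b$ and $u\neq0$.

Suppose $\mu>0$. Then $\|u\|_2^2=m$. Outside a fixed ball we have $a_n(|u_n|)<\mu_n$ for large $n$. By the maximum principle and (R1), $u_n$ has no interior zero there. Now (R1) and $C^1_{\rm loc}$ convergence show that $u$ has exactly $k$ zeros. ∎

### Moments and test maps

Define
$$Y_k=\Big\{u\in H^1_{\rm rad}(\mathbb R^N):\ \int u\,|x|^{2i}e^{-|x|^2}dx=0\ \text{ for }0\le i<k\Big\}.$$
If $0\le\nu(u)<k$, some nonzero polynomial $P$ of degree less than $k$ satisfies $P(r^2)u(r)\ge0$ for all $r$. Therefore
$$u\in Y_k\setminus\{0\}\ \Longrightarrow\ \nu(u)\ge k. \tag{2}$$
Let $S$ be the unit sphere of $\mathbb R^{k+1}$.

**Lemma 7.** *Let $0<\theta<1$ and $t,m>0$. Suppose $q(t)\ge0$ and $q\ge-C_0$ on $(0,t]$, where $C_0\ge0$. There is an odd continuous map $\gamma_0:S\to H^1_{\rm rad}$ whose values $u$ are supported in a common ball and satisfy $\nu(u)\le k$, $|u|\le t$, $\|u\|_2^2\le m$, and*
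$$E(u)\le\frac m2\Big(C(t^2/m)^{2/N}+C_0-(1-\theta)q(t)\Big),\qquad C=C(N,k,\theta).$$

*Proof.* For $\xi\in S$, let $w_\xi$ be the truncation to $[-1,1]$ of
$$\Lambda(1-|x|^2)_+\sum_{i=0}^k\xi_i|x|^{2i}.$$
By compactness of $S$, we can fix $\Lambda$ so large that $|\{|w_\xi|=1\}|\ge(1-\theta)|B_1|$ for all $\xi$. Put $\gamma_0(\xi)=t\,w_\xi(\cdot/R)$, where $t^2|B_R|=m$. Then $\|\nabla u\|_2^2\le CmR^{-2}$ and $\int G(u)\ge\frac m2((1-\theta)q(t)-C_0)$. ∎

## 3. A minimax principle with a prescribed number of nodes

In this section $g$ is an arbitrary tame nonlinearity, with $g(s)=a_\infty s$ for large $s$. Fix $M,V>0$ and $0<\rho\le L<\infty$. Assume that
$$a_\infty-M\ \text{ is not a Dirichlet eigenvalue of }-\Delta\text{ in }B_\rho. \tag{3}$$
On $X=H^1_{0,\rm rad}(B_L)$ define
$$J(u)=E(u)+\frac M2\big(\|u\|_2^2-V\big)_+,\qquad \mathcal C_\sigma=\{u\in X:\ |u|\le\sigma\text{ on }[\rho,L]\}\quad(\sigma>0).$$
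If $\rho=L$, then $\mathcal C_\sigma=X$.

The penalty in $J$ is convex. Its subgradients at $u$ are the functions $\mu u$ with
$$0\le\mu\le M,\qquad \mu\big(\|u\|_2^2-V\big)=M\big(\|u\|_2^2-V\big)_+ . \tag{4}$$
Call $u\in\mathcal C_\sigma$ *$\sigma$-critical* if, for some $\mu$ satisfying (4), the functional $\omega=\Delta u+g(u)-\mu u\in X^*$ satisfies
$$\langle\omega,w-u\rangle\le0\quad\text{for all }w\in\mathcal C_\sigma .$$
In that case $\omega$ vanishes outside the contact set $\{r\in[\rho,L]:|u(r)|=\sigma\}$.

Fix $\ell\in\mathbb R$, and let $D$ be either $S$ or the closed unit ball of $\mathbb R^{k+1}$. Let $\Gamma(\sigma)$ be the set of odd continuous maps $\gamma:D\to\mathcal C_\sigma$ with $\nu\circ\gamma\le k$ on $D$ and $J\circ\gamma<\ell$ on $S$. Define
$$b(\sigma)=\inf_{\gamma\in\Gamma(\sigma)}\ \sup\{J(u):\ u\in\gamma(D),\ \nu(u)=k\}.$$
This function is nonincreasing in $\sigma$.

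**Proposition 8.** *Suppose $b(\sigma)$ is finite and nonzero. Let $0<\sigma_j\le\sigma$ and $0<\delta_j\to0$ satisfy $b(\sigma_j)\le b(\sigma)+\delta_j$. Then there is a $\sigma$-critical point $u$ with $J(u)=b(\sigma)$ and $\nu(u)=k$, all of whose zeros are simple. If $\sigma_j<\sigma$ for all $j$, then also*
$$\langle\omega,u\rangle\le3\sigma\limsup_{j\to\infty}\frac{\delta_j}{\sigma-\sigma_j}. \tag{5}$$

*Proof.* **The descent map.** Fix $\lambda>\operatorname{Lip}(g)$. Put $\psi(s)=g(s)+\lambda s$, which is odd and strictly increasing, and put $\|v\|^2=\|\nabla v\|_2^2+\lambda\|v\|_2^2$. Let $Tu$ be the unique minimizer over $\mathcal C_\sigma$ of
$$v\mapsto\tfrac12\|v\|^2+\tfrac M2\big(\|v\|_2^2-V\big)_+-\int\psi(u)v .$$
The map $T$ is odd. By strong convexity it is Lipschitz from $L^2$ to $X$.

For $v=Tu$, the optimality condition gives a number $\mu$ such that $(\mu,v)$ satisfies (4) and
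$$\omega:=\psi(u)+\Delta v-(\lambda+\mu)v\quad\text{satisfies}\quad\langle\omega,w-v\rangle\le0\quad(w\in\mathcal C_\sigma). \tag{6}$$
Taking $w=0$ gives $\langle\omega,v\rangle\ge0$.

Now let $u\in\mathcal C_{\sigma'}$ with $\sigma'\le\sigma$. The penalty and the primitive of $\psi$ are convex. Using this, and then (6) with $w=\sigma u/\sigma'$, we get
$$J(u)-J(v)\ \ge\ \tfrac12\|u-v\|^2+\langle\omega,v-u\rangle\ \ge\ \tfrac12\|u-v\|^2+\Big(1-\frac{\sigma'}\sigma\Big)\langle\omega,v\rangle. \tag{7}$$

We also have
$$\nu(Tu)\le\nu(u). \tag{8}$$
To see this, let $\Omega$ be a nodal region of $v=Tu$. The function $v-v1_\Omega$ belongs to $\mathcal C_\sigma$, and its penalty is no larger than that of $v$. By minimality,
$$\int_\Omega\psi(u)v\ge\tfrac12\|v1_\Omega\|^2>0.$$
So $u$ takes the sign of $v$ somewhere in each nodal region of $v$. This proves (8).

By (7) and (8), $T\circ\gamma\in\Gamma(\sigma)$ whenever $\gamma\in\Gamma(\sigma)$.

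**An almost fixed sequence.** Write $b=b(\sigma)$. Choose $\gamma_j\in\Gamma(\sigma_j)$ for which the supremum in the definition of $b(\sigma_j)$ is at most $b+2\delta_j$. Since $T^N\circ\gamma_j\in\Gamma(\sigma)$, some $u_j\in\gamma_j(D)$ satisfies
$$\nu(T^Nu_j)=k,\qquad J(T^Nu_j)\ge b-\delta_j .$$
By (8), $\nu(u_j)=k$, and hence $J(u_j)\le b+2\delta_j$. Let $v_j=Tu_j$, with multipliers $\mu_j,\omega_j$. Then (7) gives
$$\tfrac12\|u_j-v_j\|^2+(1-\sigma_j/\sigma)\langle\omega_j,v_j\rangle\le3\delta_j. \tag{9}$$

**Compactness.** From $\langle\omega_j,v_j\rangle\ge0$ we get $\|v_j\|^2\le C\|u_j\|_2\|v_j\|_2$. Suppose $\|v_j\|_2\to\infty$ along a subsequence. Then $\mu_j=M$, and a subsequence of $v_j/\|v_j\|_2$ converges weakly in $X$ and strongly in $L^2$ to some $z\ne0$. The obstacle forces $z\in H^1_0(B_\rho)$. Since $\omega_j=0$ in $B_\rho$, we obtain $-\Delta z=(a_\infty-M)z$ there. This contradicts (3).

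So $(u_j)$ is bounded in $X$. Along a subsequence, $u_j\to u$ in $L^2$ and $\mu_j\to\mu$. By (9) and the continuity of $T$, we have $u=Tu$, and $T^iu_j\to u$ in $X$ for $0\le i\le N$. Thus $u$ is $\sigma$-critical, $J(u)=b$, and (5) follows from (9). Since $b\neq 0$, we have $u\ne0$.

**The number of nodes.** Near the origin and near each of its zeros, $u$ solves the unconstrained equation. So the set where $u=u'=0$ is open and closed in $[0,L]$, and it must be empty.

The functions $T^Nu_j$ converge to $u$ locally uniformly on $(0,L]$. Near a zero of $u$, including $L$, they do not touch the obstacle for large $j$. Their equation then gives $C^1$ convergence there.

Inside $B_\rho$, each application of $T$ turns an $L^t_{\rm loc}$ bound into a $W^{2,t}_{\rm loc}$ bound. After $N$ applications we obtain $C^1$ convergence near the origin as well. Hence $\nu(u)=\nu(T^Nu_j)=k$ for large $j$. ∎

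## 4. Negative energy levels

For $s>0$, let $g^s$ be the nonlinearity that equals $g$ on $[-s,s]$ and equals $t\mapsto t\,g(s)/s$ elsewhere.

**Proposition 9.** *Let $g$ satisfy (g1) and be linear for large arguments. Suppose a map $\gamma_0$ from Lemma 7 satisfies $E\circ\gamma_0\le-\kappa m/2$, where $\kappa>0$. Then there is a $k$-node solution of mass $m$ with*
$$E(u)\le-\kappa m/2,\qquad\mu>\kappa,\qquad\|\nabla u\|_2^2<N\mu m/2 .$$

*Proof.* Apply Section 3 to an approximating sequence $g_n$, with
$$\rho=L=n,\qquad V=m,\qquad D=S,\qquad \ell=0,\qquad M=2+\sup_{t>0}|g(t)/t|.$$
Condition (3) holds because $a_\infty<M$. Moreover,
$$J(u)\ge\tfrac12\|u\|_{H^1}^2-Mm/2 .$$
Every admissible map avoids $0$ and, by the Borsuk–Ulam theorem, meets $Y_k$. By (2) it takes a value with $\nu=k$. For large $n$ the map $\gamma_0$ is admissible. So the minimax level lies between $-Mm/2$ and $-\kappa m/2+o(1)$.

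Proposition 8, with $\sigma_j=\sigma$, gives Dirichlet solutions $u_n$ with $\nu(u_n)=k$. They are bounded in $H^1$. Testing the equation gives $\mu_n<M$. By (4), $\|u_n\|_2^2\le m$, with equality if $\mu_n>0$.

Lemma 6 and (R4) now give a limit with $\|u\|_2^2\le m$ and
$$\tfrac1N\|\nabla u\|_2^2-\tfrac\mu2\|u\|_2^2=E(u)\le-\kappa m/2 .$$
Hence $\mu>\kappa$, and all the assertions follow. ∎

**Proof of Theorem 4.** Use Lemma 7 with $C_0=0$, $\theta=\frac12$, and a small $t$ for which $q(t)/t^{4/N}$ is large. For all $k$, $m$ and $s\ge1$, Proposition 9 gives a $k$-node solution of mass $m$ and negative energy for $g^s$. It remains to arrange that $|u|\le s$.

First take $s=1$ and put $A=\sup|g^1(t)/t|$. Then $\mu\le A$ and $-\Delta|u|\le A|u|$. Local boundedness and the Gagliardo–Nirenberg inequality give
$$\|u\|_\infty^p\le C\|u\|_p^p\le Cm^{2/N}\|\nabla u\|_2^2\le C\mu\,m^{1+2/N},$$
with $C$ independent of $k$ and $m$. This settles the case of small $m$.

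For fixed $m$, it suffices to show that $\mu\to0$ as $k\to\infty$. Suppose $\mu\ge c>0$ along a subsequence. The radial bound and the maximum principle confine all zeros to a fixed ball. Sturm comparison then bounds their number, a contradiction.

Finally, suppose $\limsup_{s\to\infty}G(s)/s^p\le0$. Choose $s_j\to\infty$ with $g(s_j)_+=o(s_j^{p-1})$. For each $\delta>0$ and all large $j$, the primitive of $g^{s_j}$ is at most $C_\delta t^2+\delta|t|^p$. Negative energy and the Gagliardo–Nirenberg inequality bound the corresponding solutions in $H^1$. By (B) they are bounded in $L^\infty$. So the truncation is inactive for large $j$. ∎

## 5. Removing the obstacle and the cap

This section contains the main estimate. We use the setting of Section 3 with $M=\frac12$.

**Proposition 10.** *There are constants $\rho,V_0,L_0,C_*>1$ and $0<\varepsilon\le\frac1{16}$, depending only on $N$ and $k$, with the following property. Let $V\ge V_0$ and $L\ge L_0$. Let $g$ be tame and satisfy (3), together with:*

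- **(h1)** *$-\varepsilon\le q(s)\le s^{4/N}+\varepsilon$ for $0<s\le1$, and $q(1)\ge\frac12$;*
- **(h2)** *$g(s)/s\ge q(s)-\varepsilon$ whenever $0<s\le1$ and $q(s)\ge\varepsilon$;*
- **(h3)** *$g(s)/s\ge\frac34$ for $s\ge1$.*

*Suppose $0<b(\sigma)\le1$ for all $\sigma\in[2^{-N},1]$. Then there are $\mu\in[0,\frac12)$ and a solution $u\in X$ of $-\Delta u+\mu u=g(u)$ such that:*

- *$\nu(u)=k$, and $E(u)=b(\sigma)$ for some $\sigma\in[2^{-N},1]$;*
- *$\|u\|_2^2\le V$, with equality if $\mu>0$;*
- *$\|\nabla u\|_2^2\le C_*V$.*

*Proof.* In Steps 1–5, $c$ and $C$ denote positive constants that depend only on $N$, and $\rho$ is taken large. Note that $F(s)\ge-s^2/2$ for all $s$ whenever $0\le\mu\le\frac12$.

**Step 1: choice of the obstacle.** Put $\varphi(s)=q(s)-s/16$. For $y\in[\frac18,\frac3{16}]$, let $\sigma(y)$ be the smallest $s\in(0,1)$ with $\varphi(s)=y$. It exists by (h1). The function $\sigma(y)$ is strictly increasing and left-continuous. Each $\sigma=\sigma(y)$ satisfies
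$$\tfrac18\le q(\sigma)\le\tfrac14,\qquad\sigma\ge2^{-N},\qquad q(s)\le q(\sigma)-\frac{\sigma-s}{16}\quad(0<s\le\sigma). \tag{10}$$
In particular, $q'(\sigma)>0$.

The function $y\mapsto b(\sigma(y))$ is nonincreasing, with values in $(0,1]$. So at some interior point $y$ it has a derivative of absolute value less than $17$. Fix this $y$ and put $\sigma=\sigma(y)$.

Apply Proposition 8 with $y_j\uparrow y$, $\sigma_j=\sigma(y_j)$, and
$$\delta_j=17(y-y_j)=17\big(\varphi(\sigma)-\varphi(\sigma_j)\big).$$
We obtain a $\sigma$-critical point $u$ with $\nu(u)=k$, $J(u)=b(\sigma)$, and
$$\langle\omega,u\rangle\le51\,\sigma\varphi'(\sigma)\le 51\,\sigma q'(\sigma). \tag{11}$$

Let $K=\{r\in[\rho,L]:|u(r)|=\sigma\}$. In Steps 2–5 we assume $K\neq\emptyset$ and derive a contradiction. Put $r_1=\max K<L$. We may assume $u(r_1)=\sigma$. Write $d=q(\sigma)-\mu$.

**Step 2: the contact set.** One-sided variations show that $\omega=\Delta u+f(u)$ is a measure supported in $K$, with the sign of $u$. Thus $u'$ has one-sided limits, and it can only jump upwards where $u=\sigma$.

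At such a point $r>\rho$, the constraint gives $u'(r-)\ge0\ge u'(r+)$. So both derivatives vanish. If $u(\rho)=\sigma$, then $u'(\rho-)\le u'(\rho+)\le0$. The case $u=-\sigma$ is symmetric. Therefore $H$ is continuous away from $\rho$, and $H(\rho-)\ge H(\rho+)$.

On $K\cap(\rho,L]$ we have $H=F(\sigma)$. Across any gap of this set, $H$ would decrease strictly. So the set is empty or an interval. It follows that $H$ is nonincreasing on $(0,L]$, and $H\ge H(L)>0$.

Suppose $r_1>\rho$, and let $r_0\ge\rho$ be the left endpoint of that interval. Then $\sigma^2d/2=F(\sigma)=H(r_1)>0$. Hence
$$f(\sigma)=\sigma d+\tfrac12\sigma^2q'(\sigma)\ge\tfrac12\sigma^2q'(\sigma).$$
On $(r_0,r_1)$ we have $\omega=f(\sigma)$, so $\langle\omega,u\rangle\ge\sigma f(\sigma)|B_{r_1}\setminus B_{r_0}|$. When we compare this with (11), the uncontrolled factor $q'(\sigma)$ cancels. We obtain $|B_{r_1}\setminus B_{r_0}|\le102/\sigma^2$, and so
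$$r_1-r_0\le C. \tag{12}$$

**Step 3: $H(r_1+)\ge c/r_1$.** By (10), for $|s|\le\sigma$,
$$F(\sigma)_+-F(s)\ \ge\ \tfrac12d_+(\sigma^2-s^2)+\tfrac1{32}s^2(\sigma-|s|). \tag{13}$$
We may assume $H(r_1+)\le1$. Then $|u'|\le2$ on $(r_1,L]$.

Let $r_2>r_1$ be the first point with $u(r_2)=\sigma/2$. By (R3), $u$ is nonincreasing on $[r_1,r_2]$. Since $H(r_1+)\ge F(\sigma)_+$, (13) gives, for $r_1<r\le r_2$,
$$\tfrac12u'^2=H(r_1+)-F(u)-\int_{r_1}^r\frac{N-1}tu'^2\,dt\ \ge\ \Big(\frac{\sigma^2}{128}-\frac{2(N-1)}\rho\Big)(\sigma-u).$$
For large $\rho$ this yields $-u'\ge c\sqrt{\sigma-u}$, so $r_2-r_1\le C$. By the Cauchy–Schwarz inequality,
$$H(r_1+)\ge\int_{r_1}^{r_2}\frac{u'^2}{t}\,dt\ge\frac{(\sigma/2)^2}{r_2(r_2-r_1)}\ge\frac c{r_1}.$$

**Step 4: $r_1\le2\rho$.** We may assume $r_1>\rho$. Then $H(r_1)=\sigma^2d/2$, so Step 3 gives $d\ge c/r_1$.

On $(\rho,r_0)$ we have $|u|<\sigma$ and $H\ge F(\sigma)$. By (13), $u'^2\ge d(\sigma^2-u^2)>0$ there. So $u$ is monotone on this interval, and
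$$r_0-\rho\le\pi/\sqrt d\le C\sqrt{r_1}.$$
With (12) we get $r_1\le\rho+C\sqrt{r_1}$. This implies $r_1\le2\rho$ for large $\rho$.

Steps 2–4 provide a constant $c_1=c_1(N)\in(0,\frac18]$ such that
$$H\ge\eta:=c_1/\rho\qquad\text{on }(0,\rho). \tag{14}$$
We now set $\varepsilon=\eta/2$.

**Step 5: contact forces too many nodes.** Let $I\subset(\rho/2,\rho)$ be an interval on which $u$ does not vanish, say $u>0$.

Consider a point of $I$ where $|u'|\le\sqrt\eta$. By (14), $F(u)\ge\eta/2$ there. If $u\le1$, then $q(u)\ge\eta$, and (h2) gives
$$uf(u)\ge2F(u)-\varepsilon\ge\eta/2 .$$
If $u\ge1$, then (h3) gives $f(u)\ge u/4$. In both cases $f(u)\ge\eta/2$. So at such a point, for large $\rho$,
$$u''\le-\frac\eta2+\frac{2(N-1)\sqrt\eta}{\rho}\le-\frac\eta4 .$$

Consequently $I$ splits into at most three consecutive intervals, on which respectively
$$u'>\sqrt\eta,\qquad |u'|\le\sqrt\eta,\qquad u'<-\sqrt\eta .$$
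The middle interval has length at most $8/\sqrt\eta$.

In each of the other two, the part where $u\le1$ has length at most $1/\sqrt\eta$. The remaining part is an interval on which $-\Delta u\ge u/4>0$. The corresponding annulus has first Dirichlet eigenvalue at least $\frac14$, so its width is at most $C$.

Thus $|I|\le C\sqrt\rho$. It follows that $u$ has at least $c\sqrt\rho-1$ zeros in $(\rho/2,\rho)$, all simple. Fix $\rho=\rho(N,k)$ so large that this number exceeds $k$. This is the desired contradiction.

Hence $K=\emptyset$ and $\omega=0$. So $u$ solves the equation in $B_L$, and $|u|<\sigma$ on $[\rho,L]$. From now on, constants may also depend on $k$.

**Step 6: the gradient bound.** Take $L_0=2\rho+8(k+2)$, and put $h=\sqrt{H(L)}$. On $[\rho,L]$ we have $2F(u)\le u^2/4$ by (10). So $|u'|\ge h$ wherever $|u|\le h$ in that interval.

Each component of $\{|u|<h\}\cap(L/2,L)$ therefore has length at most $2$. It contains a zero of $u$ unless it reaches an endpoint of $(L/2,L)$. So this set has measure at most $2(k+2)\le L/4$. Consequently
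$$|B_L|H(L)\le C\int_{|x|>\rho}u^2.$$

By (4), $J(u)=\frac12\|\nabla u\|_2^2-\int F(u)-\mu V/2$. Since $J(u)\le1$, (R4) gives
$$\frac1N\|\nabla u\|_2^2\le1+\frac V4+C\int_{|x|>\rho}u^2. \tag{15}$$

**Step 7: $\mu<\frac12$.** Suppose $\mu=\frac12$. Then $\|u\|_2^2\ge V$ by (4).

On $[\rho,L]$ we have $F(u)\le-u^2/8$ and $H>0$, so $|u'|>|u|/2$. Since $u(L)=0$, it follows that $|u|$ decreases there and $|u(r)|\le e^{-(r-\rho)/2}$. Hence $\int_{|x|>\rho}u^2\le C$, and (15) gives $\|\nabla u\|_2^2\le CV$.

Put $W=H+u^2$, so that $W\ge\frac12(u'^2+u^2)$. At some point of $(\rho,\rho+1)$ we have $|u'|\le1$, and hence $W\le2$. Moreover,
$$W'\ge-\Big(2+\frac{2(N-1)}r\Big)W .$$
Integrating towards the origin gives $|u(r)|\le Cr^{1-N}$ on $(0,\rho]$.

For $0<\tau<1$, apply the Poincaré inequality to $u-u(\tau)$ in $B_\tau$, and use the pointwise bounds outside $B_\tau$. This yields
$$V\le\|u\|_2^2\le C\tau^2\|\nabla u\|_2^2+C_\tau\le C\tau^2V+C_\tau .$$
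Choosing first $\tau$ small and then $V_0$ large gives a contradiction.

So $\mu<\frac12$. Now (4) gives the assertions about the mass and shows that $E(u)=J(u)$. The gradient bound follows from (15). ∎

## 6. Proofs of the main theorems

### Proof of Theorem 2

Fix $m>0$ and a constant $C_0\ge0$ with $q\ge-C_0$.

**The barrier.** Consider the following condition on $k$ and $R>0$:
$$E(u)\ge R^2/4\quad\text{whenever }u\in Y_k,\ \ \|u\|_2^2\le2m,\ \ \|\nabla u\|_2=R. \tag{16}$$
It holds in three situations.

- *For any fixed $R$ and all large $k$.* The functions $|x|^{2i}e^{-|x|^2}$ span a dense subspace of $L^2_{\rm rad}$. So any $H^1$-bounded sequence $w_k\in Y_k$ tends weakly to $0$. By radial compactness, $\int G(w_k)\to0$.
- *For $R=1$, small $m$ and all $k$.* This follows from $|G(s)|\le C_\delta s^2+\delta\Phi(s)$, valid for every $\delta>0$.
- *For any $m$, small $R$ and all $k$, if $\limsup_{s\to0^+}G(s)/s^p\le0$.* In this case $G\le\delta|s|^p+C_\delta|s|^{2^*}$ if $N\ge3$, and $G\le\delta s^4+C_\delta s^6e^{s^2}$ if $N=2$. The Gagliardo–Nirenberg, Sobolev and Trudinger–Moser inequalities give $\int G(u)\le o(R^2)$ as $R\to0$.

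Fix $k$ and $R$ satisfying (16). We construct a $k$-node solution of mass $m$ with $|E(u)|\ge R^2/8$. Since $R$ may be taken to tend to infinity with $k$, this also gives $|E(u_k)|\to\infty$.

Let $C_R$ be as in (1), and put $\ell_0=-C_R(1+m)$. By Lemma 7 and the growth hypothesis, there is a map $\gamma_0$, of some amplitude $t_0$, with $E\circ\gamma_0<\ell_0$ on $S$. Extend it to the unit ball $D$ by $\gamma_0(\tau\xi)=\tau\gamma_0(\xi)$. Put $B=1+\max_DE\circ\gamma_0$. Let $\rho,\varepsilon,V_0$ be the constants of Proposition 10.

**Choice of scale.** There are numbers $s_*\to\infty$ such that, with $Q=q(s_*)$,
$$Q/s_*^{4/N}\to\infty,\qquad q(s)\le Q\,(s/s_*)^{4/N}\quad(1\le s\le s_*). \tag{17}$$
To obtain them, maximize $q(s)/s^{4/N}$ over longer and longer intervals starting at $1$. Put
$$\Theta=s_*^2Q^{1-N/2},\qquad V=mQ^{N/2}/s_*^2 .$$
Then $V\to\infty$ by (17), and $\Theta\to\infty$ by (g2).

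Fix $s_*$ large. In particular, we require $q\le Q$ on $(0,s_*]$, $\sup_{(0,1]}q\le\varepsilon Q/2$ and $C_0\le\varepsilon Q/2$. The further largeness requirements below depend only on data already fixed.

**Case I: for some $s>0$, the number $t=\min(s,s_*)$ satisfies**
$$q(t)\ge\varepsilon Q/2\qquad\text{and}\qquad g(s)/s<q(t)-\varepsilon Q/2 .$$

Apply Lemma 7 with this $t$ and $\theta=\varepsilon/4$. By (17), for large $s_*$ we have $C(s_*^2/m)^{2/N}+C_0\le\varepsilon Q/12$. The resulting map therefore has energy at most $-\kappa m/2$, where
$$\kappa=q(t)-\varepsilon Q/3\ge\varepsilon Q/6 .$$
Its values are bounded by $t\le s$, so Proposition 9 applies to $g^s$. We obtain a $k$-node solution of mass $m$ for $g^s$, with $\mu>\kappa>g(s)/s$.

Testing its equation with $(|u|-s)_+\operatorname{sgn}u$ shows that $|u|\le s$. So $u$ solves $(P_m)$ for $g$. For large $s_*$, its energy satisfies $E(u)\le-\varepsilon Qm/12\le-R^2/8$.

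**Case II: there is no such $s$.** Take an approximating sequence $g_n$ and put
$$J_n(u)=E_n(u)+\tfrac Q4\big(\|u\|_2^2-m\big)_+ .$$
We may assume $Q/4\ge C_R(2+1/m)$. Let $\|\nabla u\|_2\le R$. Then (1) gives $J_n(u)\ge\ell_0$. It also gives $J_n(u)\ge\frac12\|\nabla u\|_2^2$ if $\|u\|_2^2\ge2m$. Together with (16), this shows that for large $n$,
$$J_n\ge R^2/8\qquad\text{on }Y_k\cap\{\|\nabla u\|_2=R\}. \tag{18}$$

Let $\gamma:D\to H^1_{\rm rad}$ be odd and continuous, with $\nu\circ\gamma\le k$ on $D$ and $J_n\circ\gamma<\ell_0$ on $S$. The set $\{\xi:\|\nabla\gamma(\xi)\|_2<R\}$ is a symmetric open neighbourhood of $0$ whose closure misses $S$. By the Borsuk–Ulam theorem, some point of its boundary is mapped into $Y_k$. By (2) and (18),
$$\gamma\text{ takes a value }u\text{ with }\nu(u)=k\text{ and }J_n(u)\ge R^2/8. \tag{19}$$

Now rescale by
$$u(x)=s_*v(\sqrt Q\,x),\qquad\tilde g_n(s)=\frac{g_n(s_*s)}{Qs_*}.$$
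Then $J_n(u)=\Theta J(v)$, where $J$ is the functional of Section 3 for $\tilde g_n$, with $M=\frac12$ and the above $V$. Take $L=n$ and $\ell=\ell_0/\Theta$, and choose $g_n$ so that $\tilde g_n$ satisfies (3).

For large $n$, condition (h1) for $\tilde g_n$ follows from (17) and the choice of $s_*$. Conditions (h2) and (h3) follow from the failure of Case I, for $s\le s_*$ and $s\ge s_*$ respectively.

We may assume $V\ge V_0$, $\Theta\ge B$ and $t_0/s_*\le2^{-N}$. For large $n$, the rescaled map $\gamma_0$ then belongs to $\Gamma(\sigma)$ for every $\sigma\ge2^{-N}$. With (19), we obtain
$$\frac{R^2}{8\Theta}\le b(\sigma)\le\frac B\Theta\le1 .$$

So Proposition 10 applies for all large $n$. Scale its solutions back and pass to a subsequence. They satisfy the hypotheses of Lemma 6, with limiting energy at least $R^2/8$. By (Z), the limit has $\mu>0$. It is therefore a $k$-node solution of mass $m$.

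Finally, suppose $q$ is eventually nondecreasing. For large $s_*$, the inequality $q(t)\ge\varepsilon Q/2$ forces $t$ to be large. Then
$$g(s)/s=q(s)+\tfrac12sq'(s)\ge q(t)\qquad\text{for } s\ge t.$$
So Case I does not occur, and the energies are positive. ∎

### Proof of Theorem 1

If (a) holds, then $G(s)/s^p$ is unbounded at $0$ or at $\infty$. In the first case Theorem 4 gives (c) and (d). In the second case they follow from Theorem 2 and Lemma 5. Clearly (c) implies (b).

Each of (b) and (d) provides radial solutions with $\mu>0$ and arbitrarily small mass. Let $u$ be one of them, and put $\alpha=|u(0)|$. By (R3), $|u|\le\alpha$. Since $H\le H(0)=F(\alpha)$ and $G\ge0$,
$$\tfrac12u'^2\le F(\alpha)-F(u)\le G(\alpha).$$
Thus $|u|\ge\alpha/2$ on the ball of radius $\alpha/\sqrt{8G(\alpha)}$. Hence
$$m\ge c_N\big(\alpha^p/G(\alpha)\big)^{N/2}.$$
Letting $m\to0$ gives (a). ∎

**Remark.** Hypothesis (Z) was used only to exclude $\mu=0$ at the end of Case II. In Theorem 1 it can be replaced by a condition at infinity: $sg(s)\le aG(s)$ for large $s$, with some $a<2^*$. Indeed, (R4) then shows that zero-frequency solutions of mass at most $m$ have energy at most $Cm$. The limit in Case II has energy at least $R^2/8$. This exceeds $Cm$ if $R$ is large, or if $R=1$ and $m$ is small. I do not know whether Theorem 1 holds for $N\ge5$ with no additional hypothesis.

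## References

1. S. Adachi, K. Tanaka, Trudinger type inequalities in $\mathbb R^N$ and their best exponents, *Proc. Amer. Math. Soc.* 128 (2000), 2051–2057.
2. T. Bartsch, S. de Valeriola, Normalized solutions of nonlinear Schrödinger equations, *Arch. Math.* 100 (2013), 75–83.
3. H. Berestycki, T. Gallouët, O. Kavian, Équations de champs scalaires euclidiens non linéaires dans le plan, *C. R. Acad. Sci. Paris* 297 (1983), 307–310.
4. H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I, II, *Arch. Rational Mech. Anal.* 82 (1983), 313–345, 347–375.
5. B. Bieganowski, J. Mederski, Normalized ground states of the nonlinear Schrödinger equation with at least mass critical growth, *J. Funct. Anal.* 280 (2021), 108989.
6. H. Brezis, T. Kato, Remarks on the Schrödinger operator with singular complex potentials, *J. Math. Pures Appl.* 58 (1979), 137–151.
7. T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schrödinger equations, *Comm. Math. Phys.* 85 (1982), 549–561.
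8. S. Cingolani, M. Gallo, K. Tanaka, A Lagrangian approach for prescribed mass solutions of cubic-quintic Schrödinger equations and $L^2$-supercritical problems, arXiv:2602.19751.
9. M. Conti, L. Merizzi, S. Terracini, Radial solutions of superlinear equations on $\mathbb R^N$, Part I, *Arch. Rational Mech. Anal.* 153 (2000), 291–316.
10. J. Hirata, K. Tanaka, Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches, *Adv. Nonlinear Stud.* 19 (2019), 263–290.
11. N. Ikoma, K. Tanaka, A note on deformation argument for $L^2$ normalized solutions of nonlinear Schrödinger equations and systems, *Adv. Differential Equations* 24 (2019), 609–646.
12. L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, *Nonlinear Anal.* 28 (1997), 1633–1659.
13. L. Jeanjean, On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$, *Proc. Roy. Soc. Edinburgh A* 129 (1999), 787–809.
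14. L. Jeanjean, S.-S. Lu, A mass supercritical problem revisited, *Calc. Var. PDE* 59 (2020), 174.
15. L. Jeanjean, J. Zhang, X. Zhong, A global branch approach to normalized solutions for the Schrödinger equation, *J. Math. Pures Appl.* 183 (2024), 44–75.
16. M. Shibata, Stable standing waves of nonlinear Schrödinger equations with a general nonlinear term, *Manuscripta Math.* 143 (2014), 221–237.
17. M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, *Acta Math.* 160 (1988), 19–64.
18. J. Wei, T. Weth, Radial solutions and phase separation in a system of two coupled Schrödinger equations, *Arch. Rational Mech. Anal.* 190 (2008), 83–106.
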